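\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{construction}{Construction}
\newtheorem{claim}{Claim}

\newcommand{\ve}[1]{\boldsymbol{#1}}
\newcommand{\x}{\ve{x}}
\newcommand{\y}{\ve{y}}
\newcommand{\z}{\ve{z}}
\newcommand{\p}{\ve{p}}
\newcommand{\w}{\ve{w}}
\newcommand{\uu}{\ve{u}}
\newcommand{\vv}{\ve{v}}
\newcommand{\bb}{\ve{b}}
\newcommand{\D}{\ve{D}}
\newcommand{\G}{\ve{G}}
\newcommand{\vxi}{\ve{\xi}}
\newcommand{\veta}{\ve{\eta}}
\newcommand{\vla}{\ve{\lambda}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\mathrm{dist}}
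\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Function-Correcting Codes for the Hamming Weight:\\ The Exact Redundancy for Almost All $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the least redundancy that protects the Hamming weight of a $k$-bit message against $t$ errors, where $k>t$. The best published bounds differ by order $\sqrt t$. We show that the optimal redundancy is exactly $4t+3-\lfloor\kappa\sqrt{t+1}\rfloor$ for all $t$ outside a set of density zero, and we determine it to within one bit for every large $t$. Here $\kappa\in(3.1,\pi]$ is the value of an extremal problem for positive definite functions. The main tool is a general existence theorem for irregular-distance codes, which realizes prescribed distances without any error. We also determine the optimal redundancy for the Hamming weight distribution function with threshold $T\le t$ up to $O(T)$.
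\end{abstract}

\section{Introduction}\label{sec:intro}
A receiver often needs only one attribute of a message. A \emph{function-correcting code} (FCC), as introduced by Lenz, Bitar, Wachter-Zeh and Yaakobi \cite{lenz}, appends redundancy to a message $\uu\in\Z_2^k$ so that a given function value $f(\uu)$ can be recovered after $t$ substitutions. The central theorem of \cite{lenz} identifies the optimal redundancy $r_f(k,t)$ with the shortest length of an \emph{irregular-distance code}, in which each pair of codewords has its own distance requirement. The theorem does not evaluate this length. The accompanying Plotkin and Gilbert--Varshamov bounds leave a gap already for the Hamming weight $\wt(\uu)$, and finding optimal codes for this function is posed in \cite{lenz} as an open problem. This paper determines their redundancy for almost all $t$.

Written as vectors of signs, the words of any code have a positive semidefinite Gram matrix, and their distances satisfy a parity condition. We prove that these conditions are also sufficient, provided that there is a small margin and each word is only weakly predictable from the preceding ones and from the following ones. For the Hamming weight, the required margin costs a vanishing fraction of one bit.

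\emph{Related works:} It is shown in \cite{lenz} that $\frac{10}{3}(t-1)\le r_{\wt}(k,t)\le(4+o(1))t$ for $k>t$, and that the exact values for $t=1,2$ and $k>2$ are $3$ and $6$. The closest work is that of Ge, Xu, Zhang and Zhang \cite{ge}. They raise the lower bound to $4t+2-\frac43\sqrt{6t+2}$ and use Gray codes to obtain redundancy about $4t-\log_2t$ for special $t$. They prove analogous bounds for $\Delta_T(\uu)=\lfloor\wt(\uu)/T\rfloor$ and settle the case $T>t$, where the answer is $2t$. Further bounds for these functions appear in \cite{rajput,jagatti}.

Sign matrices with orthogonal rows have been counted by Fourier analysis in \cite{delauney,davis} when the length is at least cubic in the number of rows. We need non-orthogonal rows, and a length that is almost linear in the number of constraints on each row.

Several of our ingredients are known ideas. Fourier inversion has been used to prove the existence of designs \cite{klp} and of colorings with small discrepancy \cite{hoberg,franks}. Rounding one binary digit at a time comes from \cite{lsv}, and our bound on a moment generating function over a lattice is modeled on \cite{banaszczyk}. We also use the induction behind the local lemma \cite{erdos} and Szeg\H{o}'s bound on the prediction error \cite{szego}. Our converse is a positivity argument of Delsarte--Schrijver type \cite{schrijver}.

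\emph{Contributions:} Theorem~\ref{thm:exact} gives codes with exactly prescribed distances for a general class of distance matrices. From it we derive the main result, Theorem~\ref{thm:weight}, which implies that
\[
r_{\wt}(k,t)=4t+3-\big\lfloor\kappa\sqrt{t+1}\big\rfloor\qquad\text{for all }k>t,
\]
for all but $O(\sqrt X\ln^{50}X)$ values $t\le X$. For every large $t$, our lower and upper bounds differ by at most one. Table~\ref{tab:summary} compares the results.

\emph{Organization:} Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:generic} proves the existence theorem, and Section~\ref{sec:weight} applies it to $\wt$ and $\Delta_T$. Section~\ref{sec:conclusion} lists what remains open. Three estimates are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}
\begin{table}[t]
\centering
\caption{Optimal redundancy for $T\le t<k$ and large $t$. Entries marked $*$ are approximate and hold for special parameters only. $C$ is an absolute constant.}
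\label{tab:summary}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{llll}
\toprule
Function & Source & Lower bound & Upper bound\\
\midrule
$\wt$ & \cite{lenz} & $\frac{10}{3}(t-1)$ & $4t+O(\sqrt{t\ln t})$\\
 & \cite{ge} & $4t+2-\frac43\sqrt{6t+2}$ & $4t-\log_2t\;{}^*$\\
 & Theorem~\ref{thm:weight} & $4t+3-\lfloor\kappa\sqrt{t+C}\rfloor$ & $4t+3-\lfloor\kappa\sqrt{t-\ln^{50}t}\rfloor$\\
\midrule
$\Delta_T$ & \cite{ge} & $4t+2-\frac43\sqrt{T(6t-T+3)}$ & $4t-T\log_2(2t/T)\;{}^*$\\
 & Corollary~\ref{cor:distribution} & $4t-\kappa\sqrt{tT}-CT$ & $4t-\kappa\sqrt{tT}+CT$\\
\bottomrule
\end{tabular}
\end{table}

Let $d$ denote the Hamming distance.
\begin{defn}
An FCC for a function $f$ on $\Z_2^k$ is an encoding $\uu\mapsto(\uu,\p(\uu))$ with $\p(\uu)\in\Z_2^r$ such that $d(\uu,\uu')+d(\p(\uu),\p(\uu'))\ge2t+1$ whenever $f(\uu)\ne f(\uu')$. The least possible $r$ is denoted by $r_f(k,t)$.
\end{defn}
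For an $M\times M$ matrix $\D$, let $N(\D)$ be the least length of binary words $\p_1,\dots,\p_M$ with $d(\p_i,\p_j)\ge D_{ij}$ for all $i,j$. Write $[x]^+=\max\{x,0\}$. By \cite[Lemma 6]{lenz},
\begin{equation}\label{eq:source}
r_{\wt}(k,t)=N(\D),\qquad\text{where } D_{ii}=0\text{ and }D_{ij}=[2t+1-|i-j|]^+\text{ for }0\le i\ne j\le k.
\end{equation}
We identify binary words of length $n$ with vectors in $\{\pm1\}^n$, so that $\ip{\x}{\x'}=n-2d(\x,\x')$. The entries of $\vv\in\R^n$ are $v[a]$, $a\in[n]=\{1,\dots,n\}$. Its restriction to a set $S$ is $\vv_S$, and its Euclidean norm is $\|\vv\|$. The letters $c,C$ denote positive absolute constants that may change from line to line. Whenever they appear, the parameters $\ell,m,\alpha,\rho$ belong to a sufficiently large length $n$ and are given by
\[
\ell=\ln n,\qquad m=\lfloor n/\ell^{10}\rfloor,\qquad\alpha=\ell^{-5},\qquad\rho=\sqrt{n/\ell^3}.
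\]

A random vector $\vxi$ is \emph{$C$-subgaussian} if $\E e^{\ip{\w}{\vxi}}\le e^{C\|\w\|^2}$ for all $\w$. Suppose that each of $\vxi_1,\vxi_2,\dots$ is $C$-subgaussian conditionally on the past, that $\w_l$ is determined by the past, and that always $\sum_l\|\w_l\|^2\le V$. The exponential Markov inequality then gives
\begin{equation}\label{eq:tail}
\Pr\Big(\Big|\sum_l\ip{\w_l}{\vxi_l}\Big|>\tau\Big)\le2e^{-\tau^2/(4CV)}.
\end{equation}

\section{Generic Irregular-Distance Codes}\label{sec:generic}
If $\D$ is the matrix of distances of a code of length $n$, then all sums $D_{ij}+D_{jl}+D_{il}$ are even and the matrix $(n-2D_{ij})$ is positive semidefinite. This section proves the following partial converse. The number $M$ of codewords is unrestricted.

\begin{thm}\label{thm:exact}
Let $n$ exceed a suitable absolute constant. Let $\D\in\Z^{M\times M}$ be symmetric with zero diagonal, and put $G_{ij}=n-2D_{ij}$. Assume the following for every set $I$ of at most $m+1$ consecutive indices.
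\begin{itemize}
\item[(A1)] $D_{ij}+D_{jl}+D_{il}$ is even for all $i,j,l\in I$.
\item[(A2)] All eigenvalues of $\G_I=(G_{ij})_{i,j\in I}$ are at least $1$.
\item[(A3)] In a sequence of real vectors with Gram matrix $\G_I$, the first and the last vector each have squared distance at least $n(1-\ell^{-21})$ from the span of the others.
\end{itemize}
Then there are $\p_1,\dots,\p_M\in\Z_2^n$ with
\[
d(\p_i,\p_j)=D_{ij}\quad\text{for }|i-j|\le m,\qquad |n-2d(\p_i,\p_j)|\le m\quad\text{for }m<|i-j|\le n.
\]
\end{thm}
In particular, $N(\D)\le n$ if $M\le m+1$. We choose the codewords one at a time. Each is obtained by rounding a real vector without changing its inner products with the previous $m$ codewords.

\subsection{Exact Rounding}
Let $\x_1,\dots,\x_q\in\{\pm1\}^n$ be linearly independent, where $1\le q\le m$. Let $L$ be their real span, and define the lattice
\[
\Lambda=\Big\{\tfrac12\sum_j\zeta_j\x_j:\ \zeta_j\in\Z,\ \sum_j\zeta_j\text{ even}\Big\}\subseteq L\cap\Z^n.
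\]
\begin{defn}
The family $\x_1,\dots,\x_q$ is \emph{regular} if
\begin{itemize}
\item[(R1)] $\|\vv_S\|^2\le\ell^2\,\frac{m+|S|}{n}\,\|\vv\|^2$ for all $\vv\in L$ and $S\subseteq[n]$, and
\item[(R2)] $\sum_a\sin^2(\pi v[a])\ge\rho^2/8$ for all $\vv\in L$ with $\dist(\vv,\Lambda)>\rho$.
\end{itemize}
\end{defn}
Fix a regular family for the rest of this subsection, and put $S(\vv)=\{a:|v[a]|>1/8\}$. If $\vv\in L$ and $\|\vv\|\le2\rho$, then (R1) gives $|S(\vv)|/64\le4(m+|S(\vv)|)/\ell$, and hence
\begin{equation}\label{eq:few}
|S(\vv)|\le m.
\end{equation}
If such a $\vv$ is integral, it is supported on $S(\vv)$, and (R1) forces $\vv=\ve0$. Therefore the ball $\mathcal B=\{\vv\in L:\|\vv\|\le\rho\}$ embeds into the torus $L/\Lambda$. Together with (R2), the same observation gives
\begin{equation}\label{eq:primitive}
L\cap\Z^n=\Lambda.
\end{equation}

The next lemma provides a single rounding step.
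\begin{lemma}\label{lem:step}
Let $[n]=\cO\cup\cE\cup\cF$ be a partition such that $|\cF|\le n/\ell^4$ and $\sum_{a\in\cO}\lambda[a]$ is even for all $\vla\in\Lambda$. Let $\veta$ have independent entries. On $\cO$ they are uniform in $\{\pm1\}$. On $\cE$ they equal $2$ and $-2$ with probability $\alpha/2$ each, and $0$ otherwise. On $\cF$ they are $0$. Then $\Pr(\veta\perp L)\ge n^{-3m}$, and $\veta$ conditioned on $\veta\perp L$ is $C$-subgaussian.
\end{lemma}
\begin{proof}
For every outcome of $\veta$, the map $\vv\mapsto e^{\ii\pi\ip{\veta}{\vv}}$ is a character of $L/\Lambda$, and it is trivial exactly when $\veta\perp L$. With the normalized Haar measure on $L/\Lambda$, we thus have for all $\w\in\R^n$
\begin{equation}\label{eq:inversion}
\E\big[e^{\ip{\w}{\veta}}\mathbf 1_{\veta\perp L}\big]=\int\prod_a\E\, e^{(w[a]+\ii\pi v[a])\eta[a]}\,d\vv.
\end{equation}
For $\w=\ve0$ the integrand is
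\[
\phi(\vv)=\prod_{a\in\cO}\cos(\pi v[a])\prod_{a\in\cE}\big(1-2\alpha\sin^2(\pi v[a])\big).
\]
Fix a smooth, even, positive, $1$-periodic function $\chi$ with $|\cos\pi x|\le\chi(x)\le e^{-\sin^2(\pi x)/2}$ and $\chi(x)=\cos\pi x$ for $|x|\le1/8$. One is obtained by interpolating between the two bounds. Let $\psi$ be the product $\phi$ with $\chi(v[a])$ in place of $\cos(\pi v[a])$, and put $Z=\int\psi$. Then $|\phi|\le\psi$, and $\phi(\vv)=\psi(\vv)$ if $S(\vv)=\emptyset$. We show that such points carry almost all the mass of $\psi$.

On the set $\{\sum_j\theta_j\x_j:|\theta_j|\le n^{-2}\}$, which has measure at least $2n^{-2q}$, we have $\psi\ge1/2$. Hence $Z\ge n^{-2m}\ge e^{-2n/\ell^9}$. Outside $\mathcal B$, condition (R2) gives
\[
\psi\le\exp\big(-2\alpha(\rho^2/8-|\cF|)\big)\le e^{-n/(5\ell^8)}=o(Z).
\]
Now let $\vv\in\mathcal B$. For $a\notin\cF$, the negative logarithm of the $a$-th factor of $\psi$ has second derivative at least $\alpha$ on $[-1/8,1/8]$, and at least $-C$ everywhere. By \eqref{eq:few} and (R1), the second derivative of $-\ln\psi$ at $\vv$ in a unit direction $\w\in L$ is at least
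\[
\alpha\big(1-\|\w_{S(\vv)\cup\cF}\|^2\big)-C\|\w_{S(\vv)}\|^2\ge\alpha(1-2\ell^{-2})-2C\ell^{-8}\ge\alpha/2.
\]
The Brascamp--Lieb inequality \cite{brascamp} states that, under a density $e^{-V}$ on a convex set whose exponent $V$ has Hessian at least $\alpha/2$, the variance of $\ip{\w}{\vv}$ is at most $2\|\w\|^2/\alpha$. Apply it to all exponential tilts of the symmetric density proportional to $\psi$ on $\mathcal B$. This gives $\E e^{\ip{\w}{\vv}}\le e^{\|\w\|^2/\alpha}$ for $\w\in L$. By (R1), the functional $\vv\mapsto v[a]$ on $L$ has squared norm at most $2\ell^{-8}$. So $S(\vv)\neq\emptyset$ has probability at most $2ne^{-c\ell^3}=o(1)$ under this density. Altogether,
\[
\Pr(\veta\perp L)=\int\phi\ge Z/2\ge n^{-3m}.
\]

For general $\w$, we bound the factors in \eqref{eq:inversion} by
\begin{align*}
|\cosh(w+\ii\pi v)|^2&=\cos^2\pi v+\sinh^2w\le\chi(v)^2e^{Cw^2},\\
|1-\alpha+\alpha\cosh(2w+2\ii\pi v)|^2&\le(1-2\alpha\sin^2\pi v)^2(\cosh^22w+\sinh^22w)\le(1-2\alpha\sin^2\pi v)^2e^{8w^2}.
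\end{align*}
The first line uses $\min\chi>0$. The second bounds the real and imaginary parts separately. So the conditional mean of $e^{\ip{\w}{\veta}}$ is at most $2e^{C\|\w\|^2}$. For $\|\w\|\ge1$, the factor $2$ can be absorbed into $C$. The case $\|\w\|<1$ follows from the case $\|\w\|=1$, since the conditional law is symmetric and $\cosh(\tau x)\le1+\tau^2\cosh x$ for $|\tau|\le1$.
\end{proof}

We now apply this step to one binary digit after another. Let $\ve1$ be the all-ones vector.
\begin{lemma}\label{lem:round}
Let $\y\in\R^n$ satisfy $\|\y\|_\infty\le\alpha$ and $\ip{\y-\ve1}{\vla}\in2\Z$ for all $\vla\in\Lambda$. There is a random vector $\x\in[-1,1]^n$ with finitely many values such that $\x-\y\perp L$, the vector $\x-\y$ is $C$-subgaussian, and $\Pr(\x\notin\{\pm1\}^n)\le e^{-\sqrt n}$.
\end{lemma}
\begin{proof}
By \eqref{eq:primitive}, $\Lambda$ is a direct summand of $\Z^n$. The integer-valued homomorphism $\vla\mapsto\ip{\y}{\vla}$ therefore extends to $\Z^n$, which means that $\y+L^\perp$ contains an integer point. Since $L^\perp$ is a rational subspace, the dyadic points are dense in $\y+L^\perp$. So $\y$ is the mean of a finitely supported random point $\z\in(\y+L^\perp)\cap2^{-j_0}\Z^n$ with $\|\z-\y\|\le1/n$, for some $j_0\ge J:=\lceil\ell\rceil$.

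We process the levels $j=j_0,\dots,1,0$. On entering level $j$, the point $\z$ lies in $[-1,1]^n$, in $\y+L^\perp$ and in $\ve1+2^{-j}\Z^n$. Put
\[
\cF=\{a:|z[a]|=1\},\qquad\cO=\{a:2^j(z[a]-1)\text{ is odd}\},\qquad\cE=[n]\setminus(\cO\cup\cF).
\]
For $\vla\in\Lambda$ we have $\sum_{a\in\cO}\lambda[a]\equiv2^j\ip{\z-\ve1}{\vla}=2^j\ip{\y-\ve1}{\vla}\equiv0\pmod2$. If $|\cF|>n/\ell^4$, we stop. Otherwise we draw $\veta$ from the conditional law of Lemma~\ref{lem:step} and replace $\z$ by $\z+2^{-j}\veta$. Each entry stays fixed or moves to a neighboring point of $1+2^{1-j}\Z$, so the three properties hold at the next level. Let $\x$ be the final point. It lies in $\{\pm1\}^n$ unless we stopped. The initial displacement is bounded and centered, and $\sum_j4^{-j}$ converges, so $\x-\y$ is $C$-subgaussian.

It remains to bound the probability of stopping. Until we enter level $J$, and at that moment, $\|\z\|_\infty\le\alpha+1/n+2^{1-J}\le2\alpha$, so $\cF$ is empty. Fix the point at level $J$. Compare the remaining walk with the \emph{free} walk, which never stops and does not condition on $\veta\perp L$. By Lemma~\ref{lem:step}, each trajectory that ends in a stop is at most $n^{3mJ}$ times as likely as in the free walk.

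In the free walk the entries are independent, and $\cF$ only grows. At a level $j\ge1$, a move of an entry in $\cO$ does not cross zero and so preserves $\E|z[a]|$. A move of an entry in $\cE$ raises $\E|z[a]|$ by at most $\alpha2^{1-j}$. On entering level $0$, each index therefore lies in $\cF$ with probability at most $4\alpha$. By the Chernoff bound, $|\cF|>n/\ell^4$ has probability at most $e^{-n/\ell^4}$. Finally, $n^{3mJ}e^{-n/\ell^4}\le e^{-\sqrt n}$.
\end{proof}

\subsection{Sequential Construction}
Assume the hypotheses of Theorem~\ref{thm:exact}. Let $W_i=\{j\ge1:i-m\le j<i\}$. Define coefficients $A_{ij}$, which vanish for $j\notin W_i$, by
\[
\sum_{j\in W_i}A_{ij}G_{jl}=G_{il}\qquad(l\in W_i).
\]
\begin{construction}\label{cons:main}
In step $1$, set $\y_1=\ve0$ and draw $\x_1$ uniformly from $\{\pm1\}^n$. In step $i\ge2$, set $\y_i=\sum_jA_{ij}\x_j$. If no earlier step has failed, $(\x_j)_{j\in W_i}$ is regular and $\|\y_i\|_\infty\le\alpha$, draw $\x_i$ by applying Lemma~\ref{lem:round} to this family and $\y_i$. Otherwise the step \emph{fails} and we set $\x_i=\y_i$.

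Put $\vxi_i=\x_i-\y_i$. Step $i$ also fails if $\x_i\notin\{\pm1\}^n$, or if $|\ip{\vxi_i}{\x_j}|>\ell\sqrt n$ for some $j$ with $i-n\le j<i$.
\end{construction}
As long as no step fails, induction gives $\ip{\x_i}{\x_j}=\ip{\y_i}{\x_j}=G_{ij}$ for $j\in W_i$. In particular, the families $(\x_j)_{j\in W_i}$ are linearly independent by (A2). The parity hypothesis of Lemma~\ref{lem:round} holds as well. Indeed, $\Lambda$ is generated by the vectors $\vla=(\x_j+\x_l)/2$ with $j,l\in W_i$, and by (A1),
\[
\ip{\y_i}{\vla}=n-D_{ij}-D_{il}\equiv n-D_{jl}\equiv\ip{\ve1}{\vla}\pmod2.
\]
Thus the construction is well defined. Whether or not a failure occurs, each $\vxi_i$ is $C$-subgaussian conditionally on the past, and $\|\vxi_i\|_\infty\le2$. The following estimate is proved in Appendix~\ref{app:failure}.

\begin{claim}\label{claim:failure}
Let $H=n^5$. Conditionally on any outcome of the steps up to $i-H$, the probability that step $i$ is the first to fail is at most $p=e^{-c\ell^2}$.
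\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $P_i$ be the probability that the steps up to $i$ succeed, with $P_i=1$ for $i\le0$. Claim~\ref{claim:failure} gives $P_{i-1}-P_i\le pP_{i-H}$. We show by induction that $P_i\ge(1-2p)P_{i-1}$. The earlier instances give $P_{i-1}\ge(1-2p)^HP_{i-H}\ge P_{i-H}/2$, so indeed $P_{i-1}-P_i\le2pP_{i-1}$. Hence $P_M>0$.

Take a successful outcome. The distances for $|i-j|\le m$ are as prescribed. Since $\y_i$ is the projection of $\x_i$ onto the span of $(\x_j)_{j\in W_i}$, condition (A3) gives $\|\y_i\|^2\le n\ell^{-21}$. For $m<i-j\le n$ it follows that $|\ip{\x_i}{\x_j}|\le n\ell^{-21/2}+\ell\sqrt n\le m$.
\end{proof}

\section{Functions Based on the Hamming Weight}\label{sec:weight}
The results of this section involve the following constant.
\begin{defn}
A function $g:\R\to[0,\infty)$ is \emph{admissible} if it is continuous, positive definite and not identically zero, and $\int(1+|x|)g(x)\,dx<\infty$. We set
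\[
\kappa=\inf_{g\text{ admissible}}\frac{4g(0)+2\int|x|g(x)\,dx}{\int g(x)\,dx}.
\]
\end{defn}
Dilates of admissible functions are admissible. Hence, for every $\nu>0$,
\begin{equation}\label{eq:scale}
\inf_{g\text{ admissible}}\frac{\nu g(0)+2\int|x|g}{\int g}=\frac\kappa2\sqrt\nu.
\end{equation}
\begin{lemma}\label{lem:kappa}
We have $3.1<\kappa\le\pi$.
\end{lemma}
The proof is given in Appendix~\ref{app:kappa}.

\subsection{Hamming Weight Function}
\begin{thm}\label{thm:weight}
There are absolute constants $C$ and $t_0$ such that
\begin{align*}
r_{\wt}(k,t)&\ge4t+3-\Big\lfloor\kappa\sqrt{t+1+Ct^2/k^2}\Big\rfloor&&\text{for all }k>t\ge1,\\
r_{\wt}(k,t)&\le4t+3-\Big\lfloor\kappa\sqrt{t-\ln^{50}t}\Big\rfloor&&\text{for all }t\ge t_0\text{ and all }k.
\end{align*}
\end{thm}
\begin{corollary}\label{cor:exact}
For all large $t$ and all $k>t$, the two bounds differ by at most one. Moreover,
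\begin{equation}\label{eq:formula}
r_{\wt}(k,t)=4t+3-\big\lfloor\kappa\sqrt{t+1}\big\rfloor\qquad\text{for all }k>t
\end{equation}
holds for every large $t$ that satisfies $|t-s^2/\kappa^2|>\ln^{50}t$ for all integers $s$. This excludes only $O(\sqrt X\ln^{50}X)$ values $t\le X$.
\end{corollary}
\begin{proof}
The two numbers inside the floors differ by $o(1)$, and $\kappa\sqrt{t+1}$ lies between them. Their floors differ only if an integer $s$ lies between them, and then $|t-s^2/\kappa^2|\le\ln^{50}t$. For $t\le X$ there are $O(\sqrt X)$ possible values of $s$.
\end{proof}
The right side of \eqref{eq:formula} equals $3$ for $t=1$ and $6$ for $t=2$, which are the two exact values found in \cite{lenz}.

We turn to the proof of Theorem~\ref{thm:weight}. The first step adds a parity bit, after which the required distances satisfy (A1).
\begin{lemma}\label{lem:parity}
Let $s$ be an integer and $n=4t+4-s\ge1$. Then $r_{\wt}(k,t)\le n-1$ if and only if there are $\x_0,\dots,\x_k\in\{\pm1\}^n$ with
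\begin{equation}\label{eq:target}
\ip{\x_i}{\x_j}\le2|i-j|-s\qquad\text{for all }i\ne j.
\end{equation}
\end{lemma}
\begin{proof}
Condition \eqref{eq:target} says that $d(\x_i,\x_j)\ge2t+2-|i-j|$. Deleting a coordinate gives a code as in \eqref{eq:source}. Conversely, take such a code of length $n-1$, and append to the $i$-th word a bit that makes its weight congruent to $i$ modulo $2$. The new distances are at least $2t+1-|i-j|$ and have the parity of $i-j$. So they are at least $2t+2-|i-j|$.
\end{proof}

Let $\delta$ be the unit impulse on $\Z$. For a finitely supported even sequence $F$, write $\hat F(\vartheta)=\sum_hF(h)\cos h\vartheta$, where $|\vartheta|\le\pi$. For parameters $\nu,s>0$, put
\[
U(h)=\nu\delta(h)+2|h|-s.
\]
Both bounds use the same window. For an integer $P\ge2$, let $(w_i)_{i\in\Z}$ be the unit vector that is proportional to $\sin(\pi i/P)$ for $0<i<P$ and zero elsewhere. Put $\Omega(h)=\sum_iw_iw_{i+h}\in[0,1]$. Then $\Omega(1)=\cos(\pi/P)$, and $\Omega(h)=0$ for $|h|\ge P$. The quantity $\sqrt{2-2\Omega(h)}$ is the distance between $w$ and its shift by $h$, so it is subadditive. Comparing the shift by $h$ with the shifts by $1$ and by $h\lceil P/|h|\rceil$ gives
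\begin{equation}\label{eq:window}
1-\Omega(h)\le\frac{5h^2}{P^2}\quad(h\in\Z),\qquad1-\Omega(h)\ge\frac{h^2}{4P^2}\quad(|h|\le P).
\end{equation}
Since $U\ge-s$, and $U(h)\ge0$ for $|h|\ge s/2$, it follows that
\begin{equation}\label{eq:loss}
\sum_h[-U(h)]^+\,(1-\Omega(h))\le2s^4/P^2.
\end{equation}

The converse holds for arbitrary real vectors.
\begin{lemma}\label{lem:converse}
Let $\nu\ge1$, $s>0$ and $M\ge\sqrt\nu/2$. If real vectors $\x_1,\dots,\x_M$ satisfy $\ip{\x_i}{\x_j}\le U(i-j)$ for all $i,j$, then $s\le\frac\kappa2\sqrt{\nu+C\nu^2/M^2}$.
\end{lemma}
\begin{proof}
With $q=\lceil\sqrt\nu/2\rceil$ we have $0\le\|\x_1+\dots+\x_q\|^2\le q\nu+2q^3-q^2s$. Hence $s\le5\sqrt\nu$.

Let $g$ be admissible, and put $g_1(h)=\int g(x)[1-|x-h|]^+dx$ for $h\in\Z$. This sequence samples a convolution of two positive definite functions, so it is positive definite. Also $0\le g_1\le g(0)$. Linear interpolation at the integers reproduces $1$ and $|x|$, so $\sum g_1=\int g$ and $\sum|h|g_1(h)=\int|x|g$. Take $P=M+1$. The Schur product theorem and \eqref{eq:loss} give
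\[
0\le\sum_{i,j}w_iw_jg_1(i-j)\ip{\x_i}{\x_j}\le\sum_hg_1(h)\Omega(h)U(h)\le\Big(\nu+\frac{2s^4}{P^2}\Big)g(0)+2\int|x|g-s\int g.
\]
The lemma follows from \eqref{eq:scale} and $s\le5\sqrt\nu$.
\end{proof}

For the upper bound we need an integer profile that obeys \eqref{eq:target} and has the margin required by Theorem~\ref{thm:exact}.
\begin{lemma}\label{lem:profile}
Let $t$ be large, $s=\lfloor\kappa\sqrt{t-\ln^{50}t}\rfloor$ and $n=4t+4-s$. There are nonnegative multiples $\mu(1),\dots,\mu(m)$ of $4$ such that the sequence
\[
G(0)=n,\qquad G(h)=2|h|-s-\mu(|h|)\quad(0<|h|\le m),\qquad G(h)=0\quad(|h|>m)
\]
satisfies $\hat G\ge1$ and $\exp\big(\frac1{2\pi}\int_{-\pi}^\pi\ln\hat G\big)\ge n(1-\ell^{-21})$.
\end{lemma}
\begin{proof}
Put $\nu=4(t-\ln^{50}t)+1$, $B=2\lceil\ell^{23}\rceil$ and $P=m-B$. By Lemma~\ref{lem:kappa}, $\sqrt n\le s\le2\sqrt n$, and hence $\nu\ge n$.

\emph{Step 1: a real solution.} Let $\ve Y\ne\ve0$ be a positive semidefinite matrix of order $P-1$ with nonnegative entries, and put $g_1(h)=\sum_{i-j=h}Y_{ij}$. Then $g_1\ge0$ and $\hat g_1\ge0$, so the piecewise linear interpolant $g$ of $g_1$ is admissible. We have $\int g=\sum g_1$ and $\int|x|g=\sum|h|g_1(h)+g(0)/3$. By \eqref{eq:scale} and the choice of $s$,
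\[
\sum_{i,j}Y_{ij}U(i-j)=\big(\nu-\tfrac23\big)g(0)+2\int|x|g-s\int g\ge0.
\]
The dual of the cone of such matrices $\ve Y$ consists of the sums of a positive semidefinite matrix and a symmetric nonnegative matrix. So there is a positive semidefinite $\ve Q$ with $Q_{ij}\le U(i-j)$ for all $i,j$.

The even sequence $F(h)=\sum_{i-j=h}w_iw_jQ_{ij}$ vanishes for $|h|\ge P$ and satisfies $\hat F\ge0$ and $F\le\Omega U$. Write $U-F=\mu_0-\epsilon_0$ with $\mu_0=[U-F]^+$ and $\epsilon_0=[F-U]^+$. Then $\epsilon_0$ is supported on $|h|<s/2$, and \eqref{eq:window} and \eqref{eq:loss} give
\[
\sum_h\epsilon_0(h)\le C\ell^{20},\qquad\mu_0(h)\ge\frac{|h|^3}{4n^2}\quad(s\le|h|\le n).
\]

\emph{Step 2: smoothing.} Let $K(h)=[B-|h|]^+/B^2$ be the Fej\'er kernel. Its transform $\hat K(\vartheta)=|B^{-1}\sum_{j=1}^Be^{\ii j\vartheta}|^2$ lies in $[0,1]$ and has mean $1/B$. Pairing consecutive terms shows that $1-\hat K(\vartheta)\ge\sin^2(\vartheta/2)\ge\vartheta^2/\pi^2$. Put $\mu_1=K*\mu_0\ge0$. Then
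\begin{equation}\label{eq:slack}
\mu_1(h)\ge\frac{h^3}{32n^2}\qquad(2s\le h\le m).
\end{equation}
The sequence $F_1=U-\mu_1$ can be written as
\[
F_1=\nu(\delta-K)+K*F-K*\epsilon_0-2\big(K*|\cdot|-|\cdot|\big).
\]
The last bracket is supported on $|h|<B$ and bounded by $B$. Hence $F_1$ vanishes for $|h|>m$, and
\[
\hat F_1\ge\nu(1-\hat K)-CB^2.
\]

\emph{Step 3: integrality.} The following claim is deduced from \eqref{eq:slack} in Appendix~\ref{app:integer}.
\begin{claim}\label{claim:integer}
There are nonnegative multiples $\mu(1),\dots,\mu(m)$ of $4$ such that for all $|\vartheta|\le\pi$,
\[
\Big|\sum_{h=1}^m\big(\mu(h)-\mu_1(h)\big)\cos h\vartheta\Big|\le C\ell\big(1+|\vartheta|\sqrt n\big).
\]
\end{claim}
Define $G$ with these numbers. Then $G(0)-F_1(0)\ge4t+4-\nu\ge4\ln^{50}t$, and $G(h)-F_1(h)=\mu_1(h)-\mu(|h|)$ for $0<|h|\le m$. Therefore
\[
\hat G(\vartheta)\ge n\big(1-\hat K(\vartheta)\big)+4\ln^{50}t-CB^2-C\ell\big(1+|\vartheta|\sqrt n\big).
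\]
We have $C\ell|\vartheta|\sqrt n\le n\vartheta^2/(\pi^2B)+O(\ell^2B)$ and $B^2=O(\ell^{46})$. With $n'=(1-1/B)n$ we obtain
\[
\hat G\ge1+n'(1-\hat K)\ge1.
\]
Concavity of the logarithm gives $\ln\hat G\ge(1-\hat K)\ln n'$. The geometric mean of $\hat G$ is thus at least $(n')^{1-1/B}\ge n(1-2\ell/B)\ge n(1-\ell^{-21})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
For the lower bound, put $s=4t+3-r_{\wt}(k,t)$, which we may assume to be positive. Apply Lemma~\ref{lem:converse} with $\nu=4t+4$ and $M=k+1$ to the vectors from Lemma~\ref{lem:parity}. The bound follows because $s$ is an integer.

For the upper bound, take $s$, $n$ and $G$ from Lemma~\ref{lem:profile}. For $0\le i,j\le k$ with $0<|i-j|\le m$, put
\[
D_{ij}=\tfrac12\big(n-G(i-j)\big)=2t+2-|i-j|+\tfrac12\mu(|i-j|),
\]
and let the other entries be zero. Within the band, $D_{ij}\equiv i-j\pmod2$, which gives (A1). The matrices $\G_I$ are Toeplitz with symbol $\hat G\ge1$, which gives (A2). Each squared distance in (A3) equals $\frac1{2\pi}\int|q(e^{\ii\vartheta})|^2\hat G(\vartheta)\,d\vartheta$ for some polynomial $q$ with $q(0)=1$. By Jensen's inequality and $\int\ln|q(e^{\ii\vartheta})|\,d\vartheta\ge0$, this is at least the geometric mean of $\hat G$. So (A3) holds.

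Theorem~\ref{thm:exact} now yields $\x_0,\dots,\x_k\in\{\pm1\}^n$. Let $h=|i-j|>0$. The inner product $\ip{\x_i}{\x_j}$ equals $G(h)$ if $h\le m$, is at most $m$ if $m<h\le n$, and is at most $n$ if $h>n$. Since $s\le m$, it is at most $2h-s$ in each case. Lemma~\ref{lem:parity} gives $r_{\wt}(k,t)\le4t+3-s$.
\end{proof}

\subsection{Hamming Weight Distribution Function}
The same constant governs $\Delta_T(\uu)=\lfloor\wt(\uu)/T\rfloor$ in the range $T\le t$ left open in \cite{ge}.
\begin{corollary}\label{cor:distribution}
For all $1\le T\le t<k$, we have $\big|r_{\Delta_T}(k,t)-4t+\kappa\sqrt{tT}\big|\le CT$.
\end{corollary}
\begin{proof}
Put $t'=\lceil t/T\rceil$, and let $\p_0,\dots,\p_k$ be an optimal code in \eqref{eq:source} for $t'$ errors. Append $T$ copies of $\p_i$ to each message with $\Delta_T(\uu)=i$. Codewords with function values $i\ne j$ then have distance at least
\[
T(|i-j|-1)+1+T(2t'+1-|i-j|)\ge2t+1.
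\]
Hence $r_{\Delta_T}(k,t)\le Tr_{\wt}(k,t')\le T(4t'-\kappa\sqrt{t'}+C)$. For $t'<t_0$ we used that $r_{\wt}(k,t')$ is bounded independently of $k$ \cite[Construction 1]{lenz}.

Conversely, take an FCC with redundancy $r<4t+2$. Consider the redundancy vectors of the $M=\lfloor k/T\rfloor+1$ messages $(1^{iT}0^{k-iT})$, written as sign vectors and divided by $\sqrt T$. They satisfy the hypothesis of Lemma~\ref{lem:converse} with $\nu=(4t+2)/T\ge4$ and $s=(4t+2-r)/T$, and $M\ge\nu/4$. So $s\le\kappa\sqrt{t/T}+C$, which is the lower bound.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We proved an existence theorem for codes with exactly prescribed distances. For $k>t$, it determines the optimal redundancy for the Hamming weight for almost all $t$, and to within one bit for all large $t$. We do not decide the last bit when $t$ is within $\ln^{50}t$ of a number $s^2/\kappa^2$, and we do not claim that \eqref{eq:formula} holds there. The exponent $50$ is not optimized, and the threshold $t_0$ given by the proof is far beyond practical parameters. Further open questions are a closed form for $\kappa$ and explicit codes that attain the optimum.

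\appendices
\section{Proof of Claim~\ref{claim:failure}}\label{app:failure}
We first express linear combinations of the $\x_j$ through the $\vxi_l$. Put $\sigma_i=\big(1-\frac1n\sum_{j,l}A_{ij}A_{il}G_{jl}\big)^{1/2}$. By (A3) and (A2),
\[
1-\ell^{-21}\le\sigma_i^2\le1,\qquad\sum_jA_{ij}^2\le n.
\]
With the standard basis $\ve e_i$ of $\R^M$, define $\bb_i=\sum_jA_{ij}\bb_j+\sigma_i\ve e_i$. By induction, $n\ip{\bb_i}{\bb_j}=G_{ij}$ for $|i-j|\le m$. For $\theta\in\R^M$, define $\beta=\beta(\theta)$ by the downward recursion
\begin{equation}\label{eq:beta}
\beta_j=\theta_j+\sum_{l>j}A_{lj}\beta_l.
\end{equation}
Then
\[
\vv_\theta:=\sum_j\theta_j\x_j=\sum_l\beta_l\vxi_l,\qquad\bb_\theta:=\sum_j\theta_j\bb_j=\sum_l\beta_l\sigma_l\ve e_l,
\]
and $\|\bb_\theta\|^2\le\|\beta\|^2\le2\|\bb_\theta\|^2$. If $\theta$ is supported on $W_i$ and the steps before $i$ succeed, then $\|\vv_\theta\|^2=n\|\bb_\theta\|^2$. We need two deterministic facts.
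\begin{itemize}
\item[(F1)] If $\theta_j=0$ for all $j<i-m$, then $\sum_{l<i}\beta_l^2\le n^3\sum_{l\in W_i}\beta_l^2$.
\item[(F2)] If $j$ is the smallest index with $\theta_j\ne0$, then $\|\bb_\theta\|\ge|\theta_j|/2$.
\end{itemize}
For (F1), replace $\beta_l$ by zero for $l\ge i$. By \eqref{eq:beta}, the resulting vector is $\beta(\theta')$ for some $\theta'$ supported on $W_i$, and $\|\theta'\|\le(1+\sqrt{mn})\|\beta_{W_i}\|$. Since the $\bb_j$ are unit vectors, $\sum_{l<i}\beta_l^2\le2\|\bb_{\theta'}\|^2\le2m\|\theta'\|^2$, and (F1) follows.

For (F2), let $\z$ be the component of $\bb_j$ orthogonal to all $\bb_l$ with $j<l\le j+m$. By (A3), $\|\z\|\ge1/2$. The recursion for $\bb_l$ shows by induction that $\z\perp\bb_l$ also for $l>j+m$. Hence $\|\bb_\theta\|\ge|\theta_j|\,\|\z\|$.

Now fix $i\ge2$ and condition on the steps up to $i-H$. If $\theta$ is supported on $W_i$, then (F1) applies at $i,i-m,i-2m,\dots$ and gives $\sum_{l<i-qm}\beta_l^2\le(1-n^{-3})^q\|\beta\|^2$ for all $q\ge0$. Summing over blocks of length $m$, and using $n^4m<H$, we get $\sum_{l\le i-H}|\beta_l|\le e^{-n/3}\|\beta\|$. So the conditioned steps contribute at most $2\sqrt ne^{-n/3}\|\beta\|$ to $\|\vv_\theta\|$. Applying \eqref{eq:tail} to the other steps gives, for a fixed unit vector $\w$ and $\tau\ge1$,
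\begin{equation}\label{eq:linear}
\Pr\big(|\ip{\w}{\vv_\theta}|>\tau\|\bb_\theta\|\big)\le2e^{-c\tau^2}.
\end{equation}

We go through the possible causes of a first failure at step $i$. The tail bounds below hold for the whole process. The success of earlier steps is used only to draw conclusions from them.

\emph{Failure after drawing $\x_i$.} By Lemma~\ref{lem:round} and \eqref{eq:tail}, this has probability at most $e^{-\sqrt n}+2ne^{-c\ell^2}$.

\emph{Size of $\y_i$.} We have $\y_i=\vv_\theta$ with $\theta_j=A_{ij}$ and $\|\bb_\theta\|^2=1-\sigma_i^2\le\ell^{-21}$. By \eqref{eq:linear}, $\|\y_i\|_\infty>\alpha$ has probability at most $2ne^{-c\ell^{11}}$.

\emph{Condition (R1).} For a nonempty set $S$, take $1/4$-nets of the unit sphere in $\R^S$ and of the sphere $\{\theta\in\R^{W_i}:\|\bb_\theta\|=1\}$, with at most $9^{m+|S|}$ pairs of points. The supremum of $|\ip{\w}{\vv_\theta}|$ over the two spheres is at most twice the maximum over the nets. Use \eqref{eq:linear} with $\tau=\frac\ell2\sqrt{m+|S|}$. It follows that (R1) is violated with probability at most
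\[
\sum_{q=1}^n2n^q9^{m+q}e^{-c\ell^2(m+q)}\le e^{-\ell^2}.
\]

\emph{Condition (R2).} It suffices to prove the following for each of the at most $n^{2m}$ vectors $\theta$ supported on $W_i$ with entries in $n^{-2}\Z\cap[0,1)$:
\begin{equation}\label{eq:alternative}
\dist(\vv_\theta,\Lambda)\le\rho/2\qquad\text{or}\qquad\sum_a\sin^2(\pi v_\theta[a])\ge3\rho^2/16.
\end{equation}
Indeed, modulo $\Lambda$, every point of $L$ is within $1/n$ of such a $\vv_\theta$ in each entry. This changes the distance by at most $1$ and the sum by at most $\pi$.

Fix $\theta$. Using \eqref{eq:beta}, choose integers $\zeta_{i-1},\dots,\zeta_1$ in this order so that $\theta'=\theta-\zeta/2$ satisfies $|\beta_l(\theta')|\le1/4$ for all $l$. This choice is deterministic. From now on $\beta=\beta(\theta')$ and $\varepsilon=\ell^{-3/2}/4$.

\emph{Case 1: $\sum_{l>i-H}\beta_l^2\le\varepsilon^2$.} If $i\le H$, put $\theta^*=\theta'$. Otherwise, one of the disjoint windows $W_{i-qm}$, $0\le q<n^4$, carries at most $\varepsilon^2/n^4$ of the sum. In that case, obtain $\theta^*$ from $\theta'$ by setting all entries below this window to zero. This does not change $\beta_l$ in or above the window, and (F1) bounds the part below it. In both situations, $\|\bb_{\theta^*}\|\le\|\beta(\theta^*)\|\le2\varepsilon$.

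The entries of $\theta^*$ below $W_i$ lie in $\frac12\Z$, so they vanish by (F2). Hence $\theta^*$ is supported on $W_i$, and
\[
\Big\|\vv_\theta-\tfrac12\sum_{j\in W_i}\zeta_j\x_j\Big\|=\|\vv_{\theta^*}\|\le2\varepsilon\sqrt n=\rho/2.
\]
If $\sum_{j\in W_i}\zeta_j$ is even, the first alternative in \eqref{eq:alternative} holds. If it is odd, all entries of the subtracted vector lie in $\frac12+\Z$. The sum in \eqref{eq:alternative} is then at least $n-\pi^2\rho^2/4$, and the second alternative holds.

\emph{Case 2: $\sum_{l>i-H}\beta_l^2>\varepsilon^2$.} Let $j$ be the largest index with $V:=\sum_{l\ge j}\beta_l^2>\varepsilon^2$. Then $j>i-H$ and $V\le\varepsilon^2+1/16\le1/15$. Put $\omega_l=2\pi\beta_l$ and
\[
\Phi_l=\sum_a\exp\Big(\ii\sum_{l'\le l}\omega_{l'}\xi_{l'}[a]\Big).
\]
For $x=\pm1$, $|y|\le1$, $\xi=x-y$ and $|\omega|\le\pi/2$, we have the identity
\[
e^{\ii\omega\xi}=e^{-\ii\omega y}(\cos\omega+\ii y\sin\omega)+\ii\xi e^{-\ii\omega y}\sin\omega.
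\]
The first term is $\cos\omega+O(|y|\omega^2)$, because its derivative in $y$ has modulus $|\ii(\sin\omega-\omega\cos\omega)+\omega y\sin\omega|=O(\omega^2)$. If the steps before $i$ succeed, we thus have for $l<i$
\[
\Phi_l=\Phi_{l-1}\cos\omega_l+O(\alpha n\beta_l^2)+\sum_aw_l[a]\xi_l[a],
\]
where the complex numbers $w_l[a]$ are determined by the past and $|w_l[a]|\le|\omega_l|$. Iterating from $l=j$ gives
\[
|\Phi_{i-1}|\le n\prod_{l=j}^{i-1}\cos\omega_l+O(\alpha nV)+\bigg|\sum_{l=j}^{i-1}\Big(\prod_{l<l'<i}\cos\omega_{l'}\Big)\sum_aw_l[a]\xi_l[a]\bigg|.
\]
The first term is at most $ne^{-2\pi^2V}\le n(1-9V)$. Apply \eqref{eq:tail} to the real and imaginary parts of the last sum. Its modulus is at most $nV$, except with probability $4e^{-cnV}\le e^{-cn/\ell^3}$. Outside this event, $|\Phi_{i-1}|\le n(1-7V)$.

All entries of $\vv_\theta-\vv_{\theta'}=\frac12\sum_l\zeta_l\x_l$ are congruent modulo $1$. Hence $|\sum_ae^{2\pi\ii v_\theta[a]}|=|\Phi_{i-1}|$, and
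\[
\sum_a\sin^2(\pi v_\theta[a])\ge\tfrac12\big(n-|\Phi_{i-1}|\big)\ge3n\varepsilon^2=3\rho^2/16.
\]
By a union bound over $\theta$, (R2) is violated with probability at most $n^{2m}e^{-cn/\ell^3}\le e^{-\sqrt n}$. Adding the four estimates proves the claim. \hfill$\square$

\section{Proof of Claim~\ref{claim:integer}}\label{app:integer}
Partition an interval $[0,R)$ into consecutive intervals $I_1,\dots,I_m$ of lengths $\mu_1(1)/4,\dots,\mu_1(m)/4$. In each unit cell $[j,j+1)\subseteq[0,R)$, $j\in\Z$, choose a point uniformly and independently. Let $X_j$ be the index of the interval that contains this point, and put $\mu(h)=4|\{j:X_j=h\}|$. Then $|\mu(h)-\mu_1(h)|\le8$, and
\[
\Sigma(\vartheta):=\sum_{h=1}^m\big(\mu(h)-\mu_1(h)\big)\cos h\vartheta=4\sum_j\big(\cos X_j\vartheta-\E\cos X_j\vartheta\big)+O(1).
\]
Let $h_j$ and $h_j+d_j$ be the smallest and largest possible values of $X_j$. The intervals $(h_j,h_j+d_j]$ are disjoint, and $\cos X_j\vartheta$ varies by at most $\min\{2,|\vartheta|d_j\}$. We bound the sum of the squares of these ranges.

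All but at most one of the cells with $h_j<2s$ have $h_j+d_j<2s$. Since $\min\{2,x\}^2\le2x$, these cells contribute at most $4|\vartheta|s+4$ in total.

Now let $h_j\ge2s$. The intervals $I_h$ with $h_j<h<h_j+d_j$ lie inside the cell, so \eqref{eq:slack} gives $d_j\le1+128n^2/h_j^3$. Since $s\ge\sqrt n$, this implies $d_j\le Ch_j$. Therefore
\[
\sum_{j:\,h_j\ge2s}d_j^2\le m+128n^2\sum_{j:\,h_j\ge2s}\frac{d_j}{h_j^3}\le m+Cn^2\sum_{h>2s}\frac1{h^3}\le Cn.
\]
The sum of all squared ranges is thus at most $C(1+|\vartheta|\sqrt n)^2$. By Hoeffding's inequality, $|\Sigma(\vartheta)|\le\ell(1+|\vartheta|\sqrt n)$ holds for a fixed $\vartheta$, except with probability $2e^{-c\ell^2}$. So some outcome satisfies this bound for all $\vartheta\in n^{-2}\Z\cap[-\pi,\pi]$. Since $|\Sigma'|\le8m^2$, the claim follows for all $\vartheta$. \hfill$\square$

\section{Proof of Lemma~\ref{lem:kappa}}\label{app:kappa}
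Let $u(x)=\cos x$ for $|x|\le\pi/2$ and $u(x)=0$ otherwise. The function $g=u*u$ is admissible, with $g(0)=\pi/2$, $\int g=4$ and $\int|x|g=\pi$. Hence $\kappa\le\pi$.

For the lower bound, put $\varepsilon=0.0521$, $\nu=4/\pi^2+4\varepsilon^2$ and $K(x)=e^{-|x|/\varepsilon}/(2\varepsilon)$. Then $\int K=1$ and $\nu K(0)\le4$. Let $\tau(x)$ be the $2$-periodic function that equals $2|x|-1$ on $[-1,1]$. The function
\[
Q(x)=\tau(x)+\nu\sum_{j\in\Z}(-1)^jK(x-j)=\sum_{q\ge1\text{ odd}}\Big(\frac{2\nu}{1+\varepsilon^2\pi^2q^2}-\frac8{\pi^2q^2}\Big)\cos q\pi x
\]
has nonnegative Fourier coefficients by the choice of $\nu$. We claim that $Q(x)\le\nu K(x)+2|x|-1$. By symmetry, it suffices to show for $x\ge0$ that
\[
\nu\sum_{j\ne0}(-1)^jK(x-j)\le2x-1-\tau(x).
\]
The right side is $0$ on $[0,1]$, equals $4(x-1)$ on $[1,2]$, and is at least $4$ for $x\ge2$.

For $x\le3/2$, pair each even $j\ne0$ with its neighbor in the direction of $0$. This shows that the left side is at most $0$. For $x\ge3/2$, let $j^*$ be an even integer nearest to $x$, and pair every other even $j$ with its neighbor in the direction of $j^*$. The left side is then at most $4e^{-|x-j^*|/\varepsilon}$. This is at most $4$, and at most $4(x-1)$ on $[3/2,2]$, which proves the claim.

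Every admissible $g$ has a nonnegative Fourier transform and satisfies $g\le g(0)$. Hence
\[
0\le\int gQ\le\nu g(0)+2\int|x|g-\int g.
\]
By \eqref{eq:scale}, $\kappa\ge2/\sqrt\nu>3.1$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{lenz} A. Lenz, R. Bitar, A. Wachter-Zeh, and E. Yaakobi, ``Function-correcting codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 69, no. 9, pp. 5604--5618, 2023. arXiv:2102.03094.
\bibitem{ge} G. Ge, Z. Xu, X. Zhang, and Y. Zhang, ``Optimal redundancy of function-correcting codes,'' arXiv:2502.16983, 2025.
\bibitem{rajput} C. Rajput, B. S. Rajan, R. Freij-Hollanti, and C. Hollanti, ``Function-correcting codes for locally bounded functions,'' arXiv:2504.07804, 2025.
\bibitem{jagatti} K. L. Jagatti and B. S. Rajan, ``Plotkin-type bound on function-correcting codes for monomial mappings,'' arXiv:2610.04546, 2026.
\bibitem{delauney} W. de Launey and D. A. Levin, ``A Fourier-analytic approach to counting partial Hadamard matrices,'' arXiv:1003.4003, 2010.
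\bibitem{davis} D. Davis, ``Counting partial Hadamard matrices in the cubic regime,'' arXiv:2603.30013, 2026.
\bibitem{klp} G. Kuperberg, S. Lovett, and R. Peled, ``Probabilistic existence of regular combinatorial structures,'' \emph{Geom. Funct. Anal.}, vol. 27, pp. 919--972, 2017.
\bibitem{hoberg} R. Hoberg and T. Rothvoss, ``A Fourier-analytic approach for the discrepancy of random set systems,'' arXiv:1806.04484, 2018.
\bibitem{franks} C. Franks and M. Saks, ``On the discrepancy of random matrices with many columns,'' arXiv:1807.04318, 2018.
\bibitem{lsv} L. Lov\'asz, J. Spencer, and K. Vesztergombi, ``Discrepancy of set-systems and matrices,'' \emph{European J. Combin.}, vol. 7, pp. 151--160, 1986.
\bibitem{banaszczyk} W. Banaszczyk, ``New bounds in some transference theorems in the geometry of numbers,'' \emph{Math. Ann.}, vol. 296, pp. 625--635, 1993.
\bibitem{erdos} P. Erd\H{o}s and L. Lov\'asz, ``Problems and results on 3-chromatic hypergraphs and some related questions,'' in \emph{Infinite and Finite Sets}, North-Holland, 1975, pp. 609--627.
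\bibitem{szego} U. Grenander and G. Szeg\H{o}, \emph{Toeplitz Forms and Their Applications}. University of California Press, 1958.
\bibitem{schrijver} A. Schrijver, ``A comparison of the Delsarte and Lov\'asz bounds,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, no. 4, pp. 425--429, 1979.
\bibitem{brascamp} H. J. Brascamp and E. H. Lieb, ``On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation,'' \emph{J. Funct. Anal.}, vol. 22, pp. 366--389, 1976.
\end{thebibliography}

\end{document}
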